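\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbf E}
\def\P{\mathbf P}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\H{\mathcal H}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Boundary correlations of planar ferromagnets beyond the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin and Pylyavskyy described the boundary correlations of planar Ising networks by finitely many polynomial inequalities. We show that the existence of such a description characterizes the Ising model. For every other even spin distribution with super-Gaussian decay, the closure of the set of boundary correlations of planar networks is not semialgebraic, already for four boundary vertices. If the spins take at least four values, as in the $\phi^4$ model, then no algorithm decides whether a polynomial correlation inequality holds for all planar networks. On arbitrary graphs, undecidability holds for three-valued spins as well. It also holds for the Ising model itself once weighted magnetizations are observed along with the boundary spins.
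\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Correlation inequalities are among the few tools of statistical mechanics that apply to every graph at every temperature. The first ones were found for the ferromagnetic Ising model by Griffiths~\cite{Gri67} and by Kelly and Sherman~\cite{KS}, and they were soon extended to higher spins and to continuous spins~\cite{Gri69,Gin,SG}. In the appendix of~\cite{KS}, Kelly and Sherman asked for a characterization of the correlation functions of an Ising ferromagnet, that is, for a complete list of inequalities. The question makes sense for any spin distribution, and we call it the \emph{Kelly--Sherman problem}.

For boundary spins of planar Ising networks, the problem has been solved. Building on work of Lis~\cite{Lis}, Galashin and Pylyavskyy~\cite{GP} identified the closure of the space of boundary correlation matrices with the totally nonnegative orthogonal Grassmannian. Thus finitely many determinantal inequalities imply all the others. Planar electrical networks, which correspond to Gaussian spins, admit a similar description~\cite{CGV,CIM}.

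Higher Ising correlations on the boundary are Pfaffians of the two-point functions~\cite{GBK}. Van Engelenburg, Heeney, and Lis~\cite{EHL} recently proved the converse: a ferromagnet that satisfies the Pfaffian relations is, up to local modifications, a planar Ising model. Their theorem shows that one particular family of identities is special to the Ising model. It leaves room for other planar models to be described by other relations. We address two questions.
\begin{itemize}
\item For which spin distributions do planar boundary correlations admit a finite description by polynomial equalities and inequalities?
\item When there is no such description, can one still decide whether a proposed correlation inequality is true?
\end{itemize}
Among even distributions with super-Gaussian decay, the answer to the first question is that the Ising model is the only one (Theorem~\ref{thm:class}). The answer to the second is negative for planar networks whenever the spins take at least four values, and for general networks whenever they take at least three (Theorem~\ref{thm:undec}). In this sense the Kelly--Sherman problem has no solution for the $\phi^4$ model, the Blume--Capel model, or the spin-$S$ Ising model with $S\geq1$. For spin $1/2$ we prove the same when weighted magnetizations are included among the observables (Theorem~\ref{thm:ising}). We do not settle the case of spin $1/2$ on nonplanar graphs with only boundary spins observed; see Section~\ref{sec:open}.

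Our reduction follows the plan of Hatami and Norine~\cite{HN} for graph homomorphism densities, see also~\cite{BRW,ABDR}. One finds an inequality whose extremal configurations are indexed by the integers, and then encodes Hilbert's tenth problem. The work lies in finding such an inequality for ferromagnets, and in controlling its near-equality cases uniformly over all graphs. We do this by combining the two-replica method of Ginibre~\cite{Gin} with a sharp moment inequality (Theorem~\ref{thm:moment}) that is attained by the discrete uniform distributions.

We state the main theorems in Section~\ref{sec:main} and further consequences in Section~\ref{sec:cons}. Section~\ref{sec:background} recalls the two-replica method, and Section~\ref{sec:moment} proves the moment inequality. In Section~\ref{sec:integers} we use them to detect integers through boundary correlations. Undecidability is deduced in Section~\ref{sec:undec}. Planar networks with three-valued spins need a separate argument, given in Section~\ref{sec:three}. Open problems are collected in Section~\ref{sec:open}.

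\section{Main results}\label{sec:main}
\subsection{Ferromagnetic networks}
A \emph{spin distribution} is an even probability measure $\rho\neq\delta_0$ on $\R$ such that $\int e^{tx^2}d\rho(x)<\infty$ for all $t$. Let $s\in\{2,3,\dots,\infty\}$ be the number of points in its support. Up to scaling, $s=2$ is the Ising model and $s=3$ is the Blume--Capel model. The spin-$S$ Ising model has $s=2S+1$, and the $\phi^4$ model has $s=\infty$.

A \emph{network} $N=(G,J)$ is a finite simple graph $G=(V,E)$ with couplings $J:E\to\R_{>0}$ and distinct \emph{boundary vertices} $b_1,\dots,b_n$. It is \emph{planar} if $G$ embeds in a disk with $b_1,\dots,b_n$ on the boundary circle in this order. Its Gibbs measure on $\R^V$ is
\[
d\P(\phi)=\frac1Z\exp\Big(\sum_{\{u,v\}\in E}J_{uv}\phi_u\phi_v\Big)\prod_{v\in V}d\rho(\phi_v).
\]
We record the boundary correlations in the vector
\[
M(N):=\big(\<\phi_{b_1}^{k_1}\cdots\phi_{b_n}^{k_n}\>\big)_{0\leq k_1,\dots,k_n\leq6}\in\R^{7^n}.
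\]
Our results remain true if $6$ is replaced by any larger integer. Let $\Y_n(\rho)$ be the set of vectors $M(N)$ over all networks with $n$ boundary vertices, and let $\X_n(\rho)\subset\Y_n(\rho)$ be the subset coming from planar networks. Bars denote closures.

\subsection{Classification and undecidability}
Recall that a set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{theorem}\label{thm:class}
For a spin distribution $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is the Ising distribution up to scaling, i.e., $s=2$;
\item $\overline\X_n(\rho)$ is semialgebraic for all $n$;
\item $\overline\X_4(\rho)$ is semialgebraic.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is known. By~\cite[Theorem~2.3]{GP}, the closure of the set of planar Ising two-point matrices is compact and semialgebraic, and by~\cite{GBK} the remaining correlations are polynomials in these matrices. By Tarski's theorem, polynomial inequalities between planar Ising boundary correlations are therefore decidable. The new implication is (3)$\Rightarrow$(1).

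\begin{theorem}\label{thm:undec}
Suppose that $s\geq3$, and let $\H\subset\N$ be recursively enumerable. There exist $n$ and a real polynomial $P(e,M)$ with the following properties for all $e\in\N$.
\begin{enumerate}
\item If $e\notin\H$, then $P(e,M)\geq0$ for all $M\in\Y_n(\rho)$.
\item If $e\in\H$, then $P(e,M)<0$ for some $M\in\Y_n(\rho)$. For $s\geq4$, one can take $M\in\X_n(\rho)$.
\end{enumerate}
If $\rho$ has finite support, with rational atoms and masses, then $P$ can be chosen with integer coefficients.
\end{theorem}

Taking $\H$ to be the halting set, we see that the validity of correlation inequalities is undecidable. This holds with a fixed number of boundary vertices and within a single one-parameter family of inequalities.

\begin{example}
The following network drives the proofs. Take an Ising path from $a$ to $b$ with $\kappa$ edges at low temperature, and let $X$ be half the sum of its interior spins. If $\sigma_a\neq\sigma_b$, there is typically one domain wall, and $X$ is nearly uniform on $\kappa$ equally spaced points. If $\sigma_a=\sigma_b$, the fluctuations of $X$ come from pairs of walls. They record the distribution of the distance between two independent walls. We will show that the first six moments of $X$ in these two situations obey an inequality that can be nearly tight only when $\kappa$ is near an integer. These moments can be read off from extra boundary vertices coupled weakly to the whole path. For $s\geq4$ two such vertices suffice, one on each side of the path, so the network stays planar.
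\end{example}

\section{Consequences of the main construction}\label{sec:cons}
\subsection{Descriptions by transcendental functions}
Allowing more general functions than polynomials does not help.

\begin{theorem}\label{thm:omin}
If $s\geq4$, then the set of positive integers is first-order definable in the real field expanded by $\overline\X_4(\rho)$. If $s=3$, the same holds for $\overline\Y_5(\rho)$.
\end{theorem}

Hence these sets are not definable in any o-minimal structure. By~\cite{DM}, they have no finite description in terms of polynomials, exponentials, logarithms, and restricted analytic functions.

\subsection{Proof systems}
The complement of the halting set is not recursively enumerable, so Theorem~\ref{thm:undec} has the following consequence.

\begin{corollary}
Fix a spin $S\geq1$. For some $n$, every sound proof system with mechanically checkable proofs fails to prove some true polynomial inequality, with integer coefficients, between the correlations of $n$ spins in the spin-$S$ Ising ferromagnet. For $S\geq3/2$, the same is true for planar networks.
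\end{corollary}

\subsection{Magnetizations in the Ising model}
A \emph{magnetization} is a sum $X=\sum_vh_v\phi_v$ with real weights $h_v\geq0$. Magnetizations of Ising ferromagnets are the random variables that generate the Griffiths--Simon class~\cite{SG}. Consider Ising networks equipped with $n$ boundary vertices and $k$ magnetizations. We record the expectations of all monomials in these $n+k$ variables with exponents at most $6$.

\begin{theorem}\label{thm:ising}
For every recursively enumerable $\H\subset\N$, there exist $n$, $k$, and an integer polynomial $P(e,\cdot)$ in these expectations with the following property. If $e\notin\H$, then $P(e,\cdot)\geq0$ for all Ising networks. If $e\in\H$, then this inequality fails for a disjoint union of paths. Already for $n=2$ and $k=1$, the closure of the set of expectation vectors is not semialgebraic.
\end{theorem}

Theorems~\ref{thm:undec}, \ref{thm:omin}, and~\ref{thm:ising} are proved in Section~\ref{sec:undec}.

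\section{Background on two replicas}\label{sec:background}
A \emph{marked network} is a network together with two distinct vertices $a,b$ and a magnetization $X$. We write $++$, $+-$, $-+$, $--$ for the four events that prescribe strict signs for $\phi_a$ and $\phi_b$. For such an event $\omega$, let $\P_\omega$ be the Gibbs measure conditioned on $\omega$, and write $\E[F;\omega]:=\E[F1_\omega]$. Set
\[
\gamma:=\P(+-)/\P(++).
\]
The next lemma is a standard combination of Ginibre's change of variables~\cite{Gin} and Sheffield's cluster swapping~\cite{She}; see~\cite{EHL} for a systematic treatment.

\begin{lemma}\label{lem:swap}
Let $\phi,\phi',\psi,\psi'$ be independent, with laws $\P_{++},\P_{--},\P_{+-},\P_{-+}$ respectively. There is a function $W=W(\phi,\phi')\in[0,1]$, nonincreasing in $\phi$, such that
\begin{enumerate}
\item $\E[Wf(\phi+\phi')]=\gamma^2\,\E f(\psi+\psi')$ for all nonnegative or integrable $f$;
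\item $\E[(1-W)f(\phi+\phi')]\geq0$ for every monomial $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the moment let $\phi,\phi'$ be independent unconditioned samples, and put $\phi^\pm:=\phi\pm\phi'$. We have $2(\phi_u\phi_v+\phi'_u\phi'_v)=\phi^+_u\phi^+_v+\phi^-_u\phi^-_v$, and $\rho\otimes\rho$ is invariant under a sign change of either $\phi_v^+$ or $\phi_v^-$. So, given all $|\phi^\pm_v|$, the signs of $\phi^+$ and of $\phi^-$ are independent Ising ferromagnets.

Open each edge with $\phi^-_u\phi^-_v>0$ independently with probability $1-\exp(-J_{uv}\phi^-_u\phi^-_v)$. By the Edwards--Sokal coupling~\cite{ES}, negating $\phi^-$ on the open cluster of $b$ preserves the joint law. This operation exchanges $\phi$ and $\phi'$ on that cluster, so it preserves $\phi^+$. On the event that $a$ and $b$ are not connected, it maps $(++)\times(--)$ onto $(+-)\times(-+)$. On the latter event, $a$ and $b$ are never connected. Thus (1) holds with $W$ the conditional probability that $a$ and $b$ are not connected. When $\phi^-_a>0$, only edges with $\phi^-_u,\phi^-_v>0$ matter, so $W$ is nonincreasing in $\phi$.

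Let $w_v:=\operatorname{sgn}(\phi^-_v)1_{\{|\phi^-_v|>|\phi^+_v|\}}$. By (1), the expectation in (2) is a positive multiple of the unconditioned expectation of $w_aw_bf(\phi^+)$. Given the absolute values, this factors into two Ising correlations with a nonnegative prefactor. Both are nonnegative by the first Griffiths inequality.
\end{proof}

We use the following notation throughout. Let $Y,Y'$ be independent copies of $X$ under $\P_{+-}$, and let $D:=Y-Y'$. Given $\ell\in\R$, put
\[
U:=\ell-X(\phi),\qquad U':=\ell+X(\phi').
\]
By spin-flip symmetry, $U$ and $U'$ are independent and identically distributed. Since $D$ is symmetric, Lemma~\ref{lem:swap}(1) gives
\begin{equation}\label{eq:swap}
\E[Wf(U-U')]=\gamma^2\,\E f(D),\qquad\text{and in particular}\qquad \E W=\gamma^2.
\end{equation}
We write $x_+:=\max(x,0)$ and $x_-:=\max(-x,0)$.

\section{A moment inequality}\label{sec:moment}
Define
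\[
A(x):=x^3(1-x^2)^2,\qquad B(x):=A(x+1)-A(x)=x^2(x+1)^2(7x^2+7x+4).
\]
The polynomial $A$ is odd and nonnegative on $[0,\infty)$, and $B\geq0$ on $\R$. We also have
\begin{equation}\label{eq:second}
A(x+1)+A(x-1)-2A(x)=30x^3+42x^5.
\end{equation}
The absence of a linear term in~\eqref{eq:second} will be essential, because our access to $D$ does not include $\E|D|$.

\begin{theorem}\label{thm:moment}
Let $Y,Y'$ be independent and identically distributed, with mean zero and $\E|Y|^7<\infty$. Put $D:=Y-Y'$, $\kappa:=(1+12\,\E Y^2)^{1/2}$, and $\ell:=(\kappa-1)/2$. Then
\[
\Phi(Y):=\frac2\kappa\E\big[B(\ell+Y)+B(\ell-Y)\big]-\frac{2A(\kappa)}{\kappa^2}-\E\big[30|D|^3+42|D|^5\big]\geq c\,\frac{|\sin\pi\kappa|^3}{\kappa^4}
\]
for an absolute constant $c>0$. If $\kappa$ is an integer and $Y$ is uniform on $\{-\ell,-\ell+1,\dots,\ell\}$, then $\Phi(Y)=0$.
\end{theorem}

The proof is in the spirit of linear programming bounds for energy minimization~\cite{CK}.

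\begin{proof}
Let $\nu$ be the law of $Y$, and consider the signed measure
\[
\sigma:=\nu*(\delta_{1/2}-\delta_{-1/2})-\kappa^{-1}(\delta_{\kappa/2}-\delta_{-\kappa/2}).
\]
By the choice of $\kappa$, its moments of orders $0,1,2,3$ vanish. Let $\mathcal E:=\iint|A(x-y)|\,d\sigma(x)d\sigma(y)$. Expanding gives
\begin{align*}
\mathcal E={}&\E\big[2|A(D)|-|A(D+1)|-|A(D-1)|\big]-2\kappa^{-2}A(\kappa)\\
&+\frac2\kappa\sum_\pm\E\big[|A(\ell\pm Y+1)|-|A(\ell\pm Y)|\big].
\end{align*}
In the first expectation we may replace $D$ by $|D|$. We then use $|A(|D|-1)|\geq A(|D|-1)$ and~\eqref{eq:second}. In the last expectation we use $|A(y+1)|-|A(y)|\leq B(y)$. This gives $\mathcal E\leq\Phi(Y)$. For the discrete uniform distribution, both steps are equalities and $\sigma=0$, so $\Phi(Y)=0$.

It remains to bound $\mathcal E$ from below. By scaling, for each $j\geq1$ there is $c_j>0$ with
\[
(-1)^j|x|^{2j-1}=c_j\int_0^\infty\Big(\cos\xi x-\sum_{i<j}\frac{(-1)^i(\xi x)^{2i}}{(2i)!}\Big)\frac{d\xi}{\xi^{2j}},
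\]
and the integrand has constant sign. Polynomials in $x-y$ of degree at most $6$ integrate to zero against $\sigma\otimes\sigma$. Since $|A(x)|=|x|^3-2|x|^5+|x|^7$, Fubini's theorem yields
\[
\mathcal E=\int_0^\infty\big(c_2\xi^{-4}+2c_3\xi^{-6}+c_4\xi^{-8}\big)|\hat\sigma(\xi)|^2\,d\xi.
\]
Now $|\hat\sigma(2\pi)|=h:=2|\sin\pi\kappa|/\kappa$, and $|\hat\sigma'|\leq\int|x|\,d|\sigma|\leq3\kappa$. Thus $|\hat\sigma|\geq h/2$ within distance $h/(6\kappa)\leq1/3$ of $2\pi$. So $\mathcal E$ is at least a constant times $h^3/\kappa$.
\end{proof}

\section{From ferromagnets to the integers}\label{sec:integers}
In this section $\kappa\geq1$ and $0<\tau<1$ are real parameters, and $\ell:=(\kappa-1)/2$. The letter $C$ denotes positive constants that depend only on $\rho$. We write $O^*(f)$ for a quantity bounded in absolute value by $C\kappa^Cf$. Our goal is to prove estimates of the form $\dist(\kappa,\Z)=O^*(\tau^{1/12})$. In doing so we may assume that $C\kappa^C\tau\leq1$ for any fixed $C$, since otherwise the estimate is trivial.

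\subsection{Rigidity}
For integer $\kappa$, set
\[
\mu_r(\kappa):=\frac1\kappa\sum_{j=0}^{\kappa-1}(j-\ell)^r,\qquad d_r(\kappa):=\frac1{\kappa^2}\sum_{j=1}^{\kappa-1}(\kappa-j)j^r.
\]
For $r\geq1$, these are $\E Y^r$ and $\E D_+^r$ for the discrete uniform distribution. They are Laurent polynomials in $\kappa$ with rational coefficients, which defines them for real $\kappa$. We have $\mu_0=1$, $\mu_1=0$, and $\mu_2=d_2=(\kappa^2-1)/12$. Define linear functionals on polynomials of degree at most $6$ by
\[
L_{+-}(x^r):=\tau^2\mu_r,\qquad L_{++}(1):=1,\qquad L_{++}\big((\ell-x)^r\big):=\tau^4d_r\quad(r\geq1),
\]
and write $L_{\omega,r}:=L_\omega(x^r)$.

\begin{definition}
A marked network \emph{fits} $(\kappa,\tau)$ if there is $\lambda>0$ such that, for $\omega\in\{++,+-\}$,
\[
\big|\lambda\E[X^r;\omega]-L_{\omega,r}\big|\leq\tau^5\quad(0\leq r\leq5),\qquad\lambda\E[X^6;\omega]\leq L_{\omega,6}+\tau^5.
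\]
\end{definition}

\begin{proposition}\label{prop:rigid}
If some marked network fits $(\kappa,\tau)$, then $\dist(\kappa,\Z)=O^*(\tau^{1/12})$.
\end{proposition}
\begin{proof}
The conditions with $r=0$ give $\gamma=\tau^2(1+O(\tau^3))$. The others then give
\begin{gather}
\E Y^r=\mu_r+O^*(\tau^3)\quad(r\leq5),\qquad\E Y^6\leq\mu_6+O^*(\tau^3),\label{eq:Y}\\
\E U^r=\gamma^2(d_r+O^*(\tau))\quad(1\leq r\leq5),\qquad\E U^6=O^*(\gamma^2).\label{eq:U}
\end{gather}
In particular, $\E|U|^p=O^*(\gamma^2)$ for $2\leq p\leq6$.

We first show that the weight $W$ carries almost all of the fluctuations of $U$. We have
\[
\E[(1-W)(U^2+U'^2)]=2\,\E U^2-\E[W(U-U')^2]-2\,\E[WUU'].
\]
By~\eqref{eq:swap}, the middle term equals $2\gamma^2\operatorname{Var}Y$. Since $\mu_2=d_2$, it cancels the first term up to $O^*(\gamma^2\tau)$. By the Cauchy--Schwarz inequality and independence, $|\E[WUU']|\leq\gamma\,\E U^2=O^*(\gamma^3)$. Hence $\E[(1-W)U^2]=O^*(\gamma^2\tau)$. Interpolating with the sixth moment, we obtain
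\begin{equation}\label{eq:off}
\E[(1-W)|U|^r]=O^*(\gamma^2\tau^{1/4})\qquad(r=3,5).
\end{equation}

Next, $U_+\leq(U-U')_++\min(|U|,|U'|)$. For $r=3,5$, independence gives
\[
\E\min(|U|,|U'|)^r\leq(\E|U|^{r/2})^2=O^*(\gamma^3).
\]
By Minkowski's inequality with weight $W$ and by~\eqref{eq:swap}, it follows that
\[
\E[WU_+^r]\leq\gamma^2\big(\E D_+^r+O^*(\tau^{2/5})\big).
\]
Since $U^r\leq U_+^r$ for odd $r$, combining this with~\eqref{eq:U} and~\eqref{eq:off} gives
\begin{equation}\label{eq:D}
\E|D|^r=2\,\E D_+^r\geq2d_r-O^*(\tau^{1/4})\qquad(r=3,5).
\end{equation}

Apply Theorem~\ref{thm:moment} to $Y-\E Y$, whose parameter is $\tilde\kappa=\kappa+O^*(\tau^3)$. The polynomial $B$ has degree $6$ and positive leading coefficient. So~\eqref{eq:Y} and~\eqref{eq:D} give
\[
\Phi(Y-\E Y)\leq\Phi^*(\kappa)+O^*(\tau^{1/4}),
\]
where $\Phi^*(\kappa)$ is obtained from the formula for $\Phi$ by substituting $\mu_r$ for $\E Y^r$ and $2d_r$ for $\E|D|^r$. This is a Laurent polynomial in $\kappa$. It vanishes at all positive integers by the equality case of Theorem~\ref{thm:moment}, so it is zero. We conclude that $|\sin\pi\tilde\kappa|=O^*(\tau^{1/12})$.
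\end{proof}

\subsection{Ising paths}
For an integer $\kappa\geq1$, let $\Pi(\kappa,\tau)$ be the Ising path from $a$ to $b$ with $\kappa$ edges and constant coupling $J$, where $w:=e^{-2J}=\tau^2/\kappa$. We mark it with half the sum $X$ of its interior spins.

\begin{lemma}\label{lem:path}
For $\Pi(\kappa,\tau)$, $\omega\in\{++,+-\}$, and $0\leq r\leq6$, we have
\[
2(1+\tau^2)\,\E[X^r;\omega]=L_{\omega,r}+O_\kappa(\tau^6).
\]
Moreover, $\E[e^{zX};++]\,\E[e^{zX};--]-\E[e^{zX};+-]\,\E[e^{zX};-+]$ does not depend on $z$.
\end{lemma}
\begin{proof}
Give weight $w$ to each edge whose endpoints disagree. On $+-$, the configurations with one such edge give each value $X=j-\ell$, $0\leq j<\kappa$, weight $w$. All others have total weight $O_\kappa(w^3)$. On $++$, the constant configuration has $X=\ell$ and weight $1$. For $1\leq j<\kappa$ there are $\kappa-j$ configurations of weight $w^2$ with $X=\ell-j$, and all others have total weight $O_\kappa(w^4)$. Together with $\P(++)=1/(2+2\gamma)$, this proves the first claim.

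The expression in the second claim is a constant times the determinant of a product of transfer matrices. The factors that involve $z$ are $\operatorname{diag}(e^{z/2},e^{-z/2})$, which have determinant $1$.
\end{proof}

These paths can be simulated with any spin distribution.

\begin{lemma}\label{lem:simulate}
Fix $\Pi(\kappa,\tau)$, $\eps>0$, and $m\geq1$. There are networks $N_j$ with spin distribution $\rho$ and boundary vertices $a,g_1,b,g_2,\dots,g_m$, planar if $m\leq2$, and numbers $\theta_j>0$ with the following property. The law of $(\phi_a/\theta_j,\phi_b/\theta_j,\phi_{g_1},\dots,\phi_{g_m})$ converges, weakly and in all moments, to the law of $(\sigma_a,\sigma_b,x_1,\dots,x_m)$ under the probability measure proportional to
\[
e^{\eps(x_1+\dots+x_m)X(\sigma)}\,d\P_{\Pi(\kappa,\tau)}(\sigma)\prod_id\rho(x_i).
\]
\end{lemma}
\begin{proof}
Let $F(\beta):=\log\int e^{\beta x^2}d\rho$. Its derivative $u$ is positive and nondecreasing on $[0,\infty)$. For each $j\geq1$ there is $\beta_0\geq0$ with
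\[
u\big(\beta_0+2j/u(\beta_0)\big)\leq(1+j^{-2})u(\beta_0).
\]
Otherwise the iterates of $\beta\mapsto\beta+2j/u(\beta)$ would stay bounded while $u$ grew geometrically along them. (This is the argument of Borel's growth lemma.) Put $\theta_j^2:=u(\beta_0)$ and $\beta:=\beta_0+j/\theta_j^2$. Then $F(\beta+t/\theta_j^2)-F(\beta)=t+O(1/j)$ for $|t|\leq j$.

Attach $k$ leaves to a vertex, each with coupling $(2\beta/(k\int x^2d\rho))^{1/2}$. Integrating out the leaves multiplies $\rho$ by a factor that is at most $e^{C\beta x^2}$ and tends to $e^{\beta x^2}$ as $k\to\infty$. For $k=k(j)$ large enough, the resulting law $\rho_j$ of the rescaled spin $\phi/\theta_j$ satisfies $\int e^{tx^2}d\rho_j\to e^t$ for all real $t$. Thus $\rho_j$ converges to the Ising distribution, and so do integrals of continuous functions bounded by $e^{tx^2}$ for any fixed $t$.

Attach such leaves to every vertex of the path, and give the path edges coupling $J/\theta_j^2$. Join each $g_i$ to all interior path vertices with coupling $\eps/(2\theta_j)$. The claimed convergence follows. For $m\leq2$, draw $g_1$ and $g_2$ on opposite sides of the path.
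\end{proof}

\subsection{Reading a magnetization from the boundary}
Assume from now on that $s\geq3$. Set
\[
m:=1\ \text{ if }s\geq7,\qquad m:=2\ \text{ if }4\leq s\leq6,\qquad m:=3\ \text{ if }s=3.
\]
The convolution power $\bar\rho:=\rho^{*m}$ then has at least seven points in its support. Let $p_0=1,p_1,\dots,p_6$ be its orthogonal polynomials, normalized by $\int p_rx^rd\bar\rho=r!$, and put
\[
\Psi_r(y):=\int p_r(x)e^{xy}\,d\bar\rho(x).
\]

\begin{lemma}\label{lem:Psi}
We have $\Psi_0\geq1$, $\Psi_6(y)\geq y^6$, and $|\Psi_r(y)-y^r|\leq C(|y|^{r+1}+\Psi_6(y))$ for $r\leq5$.
\end{lemma}
\begin{proof}
Orthogonality gives $\Psi_r(y)=y^r+O(y^{r+1})$ near $0$. Since $\bar\rho$ is even, the three-term recurrence expresses each $x^j$ as a nonnegative combination of orthogonal polynomials of the same parity. So $\Psi_0$ and $\Psi_6$ are even with nonnegative Taylor coefficients, which proves the first two bounds.

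It remains to show that $|\Psi_r|\leq C\Psi_6$ for $|y|\geq1$. By parity and continuity it suffices to consider $y\to+\infty$. Choose $x_0$ larger than all zeros of $p_6$ and smaller than the supremum of the support of $\bar\rho$. On $[x_0,\infty)$ we have $|p_r|\leq Cp_6$. The part of $\Psi_6(y)$ coming from this ray is at least a constant times $e^{x_1y}$ for some $x_1>x_0$. The rest of the line contributes $O(e^{x_0y})$ to both integrals.
\end{proof}

When $m\geq2$, we need to force several boundary vertices to be coupled to the same magnetization. Suppose that the support $S$ of $\rho$ is finite with $3\leq|S|\leq6$, and rescale it so that $\max S=1$. Consider a network with boundary vertices $a,b,g_1,\dots,g_m$. For $x\in S^m$ and each of the four events $\omega$, put
\begin{gather*}
Z_\omega(x):=\frac{\P(\omega,\ \phi_{g_i}=x_i\text{ for all }i)}{\prod_i\rho(\{x_i\})},\qquad z(x):=x_1+\dots+x_m,\\
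\Delta(x):=Z_{++}(x)Z_{--}(x)-Z_{+-}(x)Z_{-+}(x).
\end{gather*}
The $Z_\omega(x)$ are bounded linear functions of $M(N)$. Write $\mathbf1:=(1,\dots,1)$. The next lemma holds for both $m=2$ and $m=3$, regardless of $|S|$.

\begin{lemma}\label{lem:force}
Let $\eta>0$ be small. Suppose that $|Z_\omega(x)-Z_\omega(x')|\leq\eta$ whenever $z(x)=z(x')$, that $|\Delta(x)-\Delta(x')|\leq\eta$ for all $x,x'$, and that $\Delta(\mathbf1)\geq\eta^{1/2}$. Then there are a marked network and $\lambda>0$ such that, for all $\omega$ and $x$,
\[
Z_\omega(x)=\lambda\E[e^{z(x)X};\omega]+O(\eta^{1/C}).
\]
\end{lemma}
\begin{proof}
Delete $g_1,\dots,g_m$, and let $\E$ refer to the remaining network. Put $X_i:=\sum_vJ_{g_iv}\phi_v$, summed over the remaining vertices, and $X:=\frac1m\sum_iX_i$. Writing $x\cdot\mathbf X:=\sum_ix_iX_i$, we have
\[
Z_\omega(x)=e^{q(x)}\lambda\E[e^{x\cdot\mathbf X};\omega],\qquad q(x):=\sum_{i<j}J_{g_ig_j}x_ix_j,
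\]
for some $\lambda>0$.

We first dispose of $q$. By Lemma~\ref{lem:swap}, $e^{-2q(x)}\Delta(x)$ is a power series in $x$ with nonnegative coefficients, so it is largest at $\mathbf1$. If $x$ is obtained from $\mathbf1$ by negating the $i$-th coordinate, this gives $\Delta(x)\leq\exp(-4\sum_jJ_{g_ig_j})\Delta(\mathbf1)$. Hence all $J_{g_ig_j}$ are $O(\eta^{1/2})$, and we may drop the factor $e^{q(x)}$ at a cost of $O(\eta^{1/2})$.

Let $\Lambda$ be $\lambda$ times the restriction of the Gibbs measure to $\{\phi_a\phi_b\neq0\}$. The integrals $\int e^{x\cdot\mathbf X}d\Lambda$, $x\in S^m$, are bounded. Up to $O(\eta^{1/2})$, they depend only on $z(x)$.

Fix $i\neq j$, and put $\zeta:=X_i-X_j$ and $\mathcal B_{ij}:=\{|\zeta|>\eta^{1/8}\}$. Since $|S|\geq3$, we can choose $y\in S\cap[0,1)$. For any values $x_l\in S$ with $l\neq i,j$, let $h:=\exp(\sum_{l\neq i,j}x_lX_l)$. Comparing $(x_i,x_j)=\pm(1,-1)$ with $(x_i,x_j)=\pm(y,-y)$ gives
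\[
\int h\,(\cosh\zeta-\cosh y\zeta)\,d\Lambda=O(\eta^{1/2}).
\]
The bracket is nonnegative, and on $\mathcal B_{ij}$ it is at least $C^{-1}\eta^{1/4}\cosh\zeta$. Therefore $\int_{\mathcal B_{ij}}h\cosh\zeta\,d\Lambda=O(\eta^{1/4})$. Using both $h$ and $1/h$, we also get $\Lambda(\mathcal B_{ij})=O(\eta^{1/4})$.

Now let $x\in S^m$ satisfy $(x_i,x_j)\neq\pm(1,1)$. Then $(x_i,x_j)$ is a convex combination of the four points $(\pm1,\pm1)$ in which $(1,-1)$ or $(-1,1)$ has positive weight. H\"older's inequality gives
\begin{equation}\label{eq:tail}
\int_{\mathcal B_{ij}}e^{x\cdot\mathbf X}d\Lambda=O(\eta^{1/C}).
\end{equation}

If $x=\pm\mathbf1$, then $x\cdot\mathbf X=z(x)X$ and we are done. Otherwise the pairs $\{i,j\}$ with $(x_i,x_j)\neq\pm(1,1)$ form a connected graph on $\{1,\dots,m\}$. Let $\mathcal B$ be the union of the corresponding events $\mathcal B_{ij}$. Outside $\mathcal B$ we have $x\cdot\mathbf X=z(x)X+O(\eta^{1/8})$. On $\mathcal B$, the integral of $e^{x\cdot\mathbf X}$ is $O(\eta^{1/C})$ by~\eqref{eq:tail}. So is the integral of $e^{z(x)X}$, by H\"older's inequality, because $|z(x)|<m$ and $\int e^{\pm mX}d\Lambda$ is bounded.
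\end{proof}

\subsection{A test for integrality}
We can now assemble the main construction.

\begin{proposition}\label{prop:test}
Let $s\geq3$. There exist a positive integer $K$ and a function $T(M;\kappa,\tau,\theta)\geq0$, polynomial in $M\in\R^{7^{m+2}}$ and in $\kappa^{\pm1},\tau^{\pm1},\theta^{\pm1}$, with the following properties.
\begin{enumerate}
\item If $M\in\Y_{m+2}(\rho)$, $\kappa\geq1$, $0<\tau<1$, $\theta>0$, and $T<1$, then $\dist(\kappa,\Z)\leq K\kappa^K\tau^{1/12}$.
\item For every integer $\kappa\geq1$, one can make $\tau$ and $T$ simultaneously arbitrarily small by a choice of $\tau$, $\theta$, and $M\in\Y_{m+2}(\rho)$. If $s\geq4$, one can take $M\in\X_{m+2}(\rho)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\eps:=\tau^6$ and $\eta:=\tau^{K_0}$, where the integer $K_0$ is chosen below. We define quantities $R_{\omega,r}$, for $\omega\in\{++,+-\}$ and $0\leq r\leq6$, and a list of auxiliary expressions.

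If $m=1$, let $u:=\phi_a/\theta$ and $v:=\phi_b/\theta$, and put
\[
\chi_{+\pm}:=\tfrac14(1+u)(1\pm v),\qquad\Xi:=(u^2-1)^2+(v^2-1)^2,\qquad R_{\omega,r}:=\<p_r(\phi_{g_1})\chi_\omega\>.
\]
The auxiliary expressions are $\<p_6(\phi_{g_1})\>$ and $\eta^{-1}\<(1+p_6(\phi_{g_1}))\Xi\>$.

If $m\geq2$, put
\[
R_{\omega,r}:=\sum_{x\in S^m}p_r(z(x))Z_\omega(x)\prod_i\rho(\{x_i\}).
\]
The auxiliary expressions are $8\Delta(\mathbf1)-2$, all $\eta^{-1}(\Delta(x)-\Delta(x'))$, and all $\eta^{-1}(Z_\omega(x)-Z_\omega(x'))$ with $z(x)=z(x')$, for each of the four events $\omega$.

In both cases, let $T$ be the sum of the squares of the auxiliary expressions and of
\begin{equation}\label{eq:f}
2\tau^{-5}\big(2(1+\tau^2)\eps^{-r}R_{\omega,r}-L_{\omega,r}\big).
\end{equation}

To prove (1), suppose that $T<1$. We claim that for some marked network and some $\lambda>0$,
\begin{equation}\label{eq:read}
R_{\omega,r}=\lambda\E[\Psi_r(X);\omega]+O(\eta^{1/C}).
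\end{equation}
For $m\geq2$ this follows from Lemma~\ref{lem:force}. For $m=1$, delete $g_1$ and put $X:=\sum_vJ_{g_1v}\phi_v$ and $\lambda:=1/\E\Psi_0(X)$. Then $\<p_r(\phi_{g_1})F\>=\lambda\E[\Psi_r(X)F]$ for any function $F$ of the remaining spins. So the auxiliary expressions give
\[
\lambda\E[\Psi_0(X)+\Psi_6(X)]<2,\qquad\lambda\E[(\Psi_0(X)+\Psi_6(X))\,\Xi]<\eta.
\]
We have $|\chi_\omega-1_\omega|\leq C\Xi^{1/2}$ pointwise, and $|\Psi_r|\leq C(\Psi_0+\Psi_6)$ by Lemma~\ref{lem:Psi}. Now~\eqref{eq:read} follows from the Cauchy--Schwarz inequality.

Choose $K_0$ so that the error in~\eqref{eq:read} is $O(\eps^7)$. With $\hat\lambda:=2(1+\tau^2)\lambda$, the expressions~\eqref{eq:f} give
\[
\big|\hat\lambda\eps^{-r}\E[\Psi_r(X);\omega]-L_{\omega,r}\big|\leq\tau^5/2+O(\eps).
\]
Let $\hat X:=X/\eps$. By Lemma~\ref{lem:Psi}, the case $r=6$ gives the upper bound on $\hat\lambda\E[\hat X^6;\omega]$ required for fitting. The cases $r=0,6$ also give $\hat\lambda\E[1+\hat X^6;\omega]=O^*(1)$ and $\hat\lambda\E[\Psi_6(X);\omega]=O^*(\eps^6)$. By Lemma~\ref{lem:Psi} again, replacing $\eps^{-r}\Psi_r(X)$ by $\hat X^r$ for $r\leq5$ costs $O^*(\eps)=O^*(\tau^6)$. Thus the network marked with $\hat X$ fits $(\kappa,\tau)$, and Proposition~\ref{prop:rigid} applies.

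To prove (2), fix a small $\tau$. Take the networks $N_j$ and the numbers $\theta=\theta_j$ of Lemma~\ref{lem:simulate}, and let $j\to\infty$. The auxiliary expressions that contain $\eta^{-1}$ tend to zero; for $\Delta$ this uses the second claim of Lemma~\ref{lem:path}. The remaining auxiliary expression has limit $O_\kappa(\tau)$. Finally,
\[
R_{\omega,r}\longrightarrow\frac{\E[\Psi_r(\eps X);\omega]}{\E\Psi_0(\eps X)}=\eps^r\big(\E[X^r;\omega]+O_\kappa(\eps)\big),
\]
with expectations taken in $\Pi(\kappa,\tau)$. By Lemma~\ref{lem:path}, the limits of~\eqref{eq:f} are $O_\kappa(\tau)$. Letting $\tau\to0$ finishes the proof.
\end{proof}

\section{Undecidability}\label{sec:undec}
\begin{proof}[Proof of Theorem~\ref{thm:omin}]
Consider the set of $\kappa\geq1$ for which the inequality $T(M;\kappa,\tau,\theta)<1$ has solutions with $\theta>0$, arbitrarily small $\tau>0$, and $M$ in the given closure. (When $m=1$, we ignore the fourth boundary vertex.) This set is first-order definable. The inequality is strict, so passing to the closure does not affect its solvability. By Proposition~\ref{prop:test}, the set consists exactly of the positive integers.
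\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is an integer polynomial $Q(e,k_1,\dots,k_{n_0})$ such that $e\in\H$ if and only if $Q(e,k)=0$ has a solution in positive integers. By the mean value theorem, there is an integer polynomial $\Gamma(e,\kappa)$ such that, for $e\geq0$ and $\kappa\in[1,\infty)^{n_0}$, we have $\Gamma\geq2$ and
\[
|Q(e,\kappa)-Q(e,k)|\leq1/2\qquad\text{whenever}\qquad\max_i|\kappa_i-k_i|\leq1/\Gamma(e,\kappa).
\]
Take $n_0$ consecutive groups of $m+2$ boundary vertices, and let $M_i$ be the correlation vector of the $i$-th group. For parameters $\kappa_i>1$, $0<\tau_i<1$, and $\theta_i>0$, put
\[
F:=\sum_iT(M_i;\kappa_i,\tau_i,\theta_i)+\sum_i\big(K\kappa_i^K\Gamma(e,\kappa)\big)^{12}\tau_i+4Q(e,\kappa)^2-1.
\]
Suppose that $F<0$ for some network. Proposition~\ref{prop:test}(1) applies to each group, with the other boundary vertices regarded as interior. It gives positive integers $k_i$ with $|\kappa_i-k_i|<1/\Gamma$. Since $|Q(e,\kappa)|<1/2$, we get $Q(e,k)=0$, so $e\in\H$.

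Conversely, suppose that $Q(e,k)=0$ in positive integers. Set $\kappa=k$ and take a disjoint union of networks given by Proposition~\ref{prop:test}(2). This makes $F<0$. By continuity we may then perturb $\kappa$ so that all $\kappa_i>1$. The union is planar if $s\geq4$.

It remains to express the parameters through correlations. Write $\kappa_i=1+t_i$, $\tau_i=1/(1+t_i')$, and $\theta_i=t_i''$. For each of these $3n_0$ positive numbers, add four boundary vertices $v_1,\dots,v_4$ and substitute the ratio $\<\phi_{v_1}\phi_{v_2}\>/\<\phi_{v_3}\phi_{v_4}\>$. Two-point functions are nonnegative, and every positive value of this ratio is realized by two disjoint edges. Multiply $F$ by a high power of the product of all these two-point functions and of the sums $\<\phi_{v_1}\phi_{v_2}\>+\<\phi_{v_3}\phi_{v_4}\>$. The result is a polynomial $P(e,M)$. It vanishes if one of the two-point functions does, and otherwise it has the sign of $F$. This proves (1) and (2). If the atoms and masses of a finitely supported $\rho$ are rational, then so are all coefficients in the construction, and we clear denominators.
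\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Here the moments of $X$ are observed directly. For two boundary vertices $a,b$ and one magnetization $X$, let $T$ be the sum of the squares of
\[
\tau^{-5}\Big(\tfrac12(1+\tau^2)\big\<X^r(1+\sigma_a)(1\pm\sigma_b)\big\>-L_{+\pm,r}\Big),\qquad0\leq r\leq6.
\]
By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:path}, this $T$ has both properties of Proposition~\ref{prop:test}, with paths as the networks in (2). The two preceding proofs now apply, using one magnetization for each group. A semialgebraic set cannot define the positive integers, which gives the last claim.
\end{proof}

\section{Three-valued spins}\label{sec:three}
Theorem~\ref{thm:omin} proves the implication (3)$\Rightarrow$(1) of Theorem~\ref{thm:class} for $s\geq4$. To finish the proof, let $S=\{-1,0,1\}$ and suppose that $\overline\X_4(\rho)$ is semialgebraic. We will deduce that the logarithm is a semialgebraic function, which is false.

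Use the notation of Lemma~\ref{lem:force} with $m=2$. Let $\mathcal S\subset\overline\X_4(\rho)$ be the semialgebraic subset on which each $Z_\omega(x)$ depends only on $z=z(x)$, the function $\Delta$ is a positive constant, and $Z_{+-}(0)>0$. On $\mathcal S$, define for $z\in\{\pm1,\pm2\}$
\[
\gamma:=\frac{Z_{+-}(0)}{Z_{++}(0)},\quad\alpha_z:=\frac{Z_{++}(z)}{Z_{++}(0)},\quad\beta_z:=\frac{Z_{+-}(z)}{Z_{+-}(0)},\quad I:=\frac1{\gamma^2}\Big(\frac{\alpha_{-2}\alpha_1^2}{\alpha_2\alpha_{-1}^2}-1\Big).
\]
By spin-flip symmetry and the constancy of $\Delta$,
\begin{equation}\label{eq:det}
\alpha_2\alpha_{-2}-1=\gamma^2(\beta_2\beta_{-2}-1).
\end{equation}
For $\ell>0$, let $\mathcal K_\ell\subset\R^5$ be the set of limits of $(\beta_{\pm1},\beta_{\pm2},I)$ along sequences in $\mathcal S$ with $\gamma\to0$ and $\alpha_1\to e^\ell$. These closed sets form a semialgebraic family in the parameter $e^\ell$. Put
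\[
f(u):=\sinh2u-2\sinh u,\qquad g(u):=\cosh2u-1.
\]
The function $f$ is odd and increasing, and $|f|\leq g$.

\begin{lemma}\label{lem:three}
For each point of $\mathcal K_\ell$ there is a random variable $Y\in[-\ell,\ell]$ with $\beta_z=\E e^{zY}$ and $I\geq\E f(|Y-Y'|)$. The point obtained from the uniform distribution on $[-\ell,\ell]$, with equality for $I$, belongs to $\mathcal K_\ell$.
\end{lemma}
\begin{proof}
Each point of $\mathcal S$ is a limit of correlation vectors of networks. By Lemma~\ref{lem:force}, we may therefore replace a sequence in $\mathcal S$ by a sequence of marked networks. For these, $\alpha_z=\E_{++}e^{zX}$ and $\beta_z=\E e^{zY}$, the limits are unchanged, and~\eqref{eq:det} holds up to $o(\gamma^2)$. Define $U$ and $U'$ as in Section~\ref{sec:background}, but centered at a median $\ell'$ of $X$ under $\P_{++}$. By~\eqref{eq:swap} and~\eqref{eq:det},
\[
\E g(U-U')=O(\gamma^2),\qquad\E[(1-W)g(U-U')]=o(\gamma^2).
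\]
We have $g(U_-)\leq g(U-U')$ on $\{U'\geq0\}$ and $g(U_+)\leq g(U-U')$ on $\{U'\leq0\}$. Both events have probability at least $1/2$ and are independent of $U$. Hence $\E g(U)=O(\gamma^2)$, and it follows that $\ell'\to\ell$.

The function $g(U_-)$ is nondecreasing in $\phi$, while $W$ is nonincreasing. The FKG inequality~\cite{FKG} gives $\E[Wg(U_-)]\leq\gamma^2\E g(U_-)$. Therefore
\[
\tfrac12\E g(U_-)\leq\E[(1-W)g(U-U')]+\gamma^2\E g(U_-),\qquad\text{so}\qquad\E g(U_-)=o(\gamma^2).
\]
The FKG inequality also shows that $\P_{+-}$ lies stochastically between $\P_{--}$ and $\P_{++}$. Since $\E g(U)\to0$, we get $\E[e^{2|Y|};|Y|>\ell+\eps]\to0$ for every $\eps>0$. Along a subsequence, $Y$ thus converges in law to a variable in $[-\ell,\ell]$, and the $\beta_z$ converge to its exponential moments.

For $|z|\leq2$ we have $\E e^{-zU}-1=-z\E U+O(\gamma^2)$ and $\E U=O(\gamma)$. Hence
\[
\log\alpha_z=z\ell'+\E e^{-zU}-1-\tfrac12z^2(\E U)^2+O(\gamma^3).
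\]
Substituting into the definition of $I$ gives
\[
\gamma^2I=2\,\E f(U)+o(\gamma^2)=2\,\E f(U_+)+o(\gamma^2).
\]
Fix $\eps>0$ and let $f_\eps(u):=\min\big(f((u-\eps)_+),1/\eps\big)$. On $\{U'\geq-\eps\}$ we have $f(U_+)\geq Wf_\eps(U-U')$, and $\P(U'<-\eps)=o(\gamma^2)$. By~\eqref{eq:swap}, $I\geq2\,\E f_\eps(D)+o(1)$. Passing to the limit and then letting $\eps\to0$ proves the first claim.

For the second claim, apply Lemma~\ref{lem:simulate} with $m=2$, $\kappa\geq2$, and $\eps=2\ell/(\kappa-1)$. By Lemma~\ref{lem:path}, the limiting correlation vector lies in $\mathcal S$. Let $Y$ be uniform on $\kappa$ equally spaced points from $-\ell$ to $\ell$. As $\tau\to0$, the expansion in the proof of Lemma~\ref{lem:path} gives $\beta_z\to\E e^{zY}$ and
\[
\alpha_z=e^{z\ell}\big(1+\gamma^2\E[e^{-zD_+}-1]+o(\gamma^2)\big).
\]
Thus $I\to\E f(|D|)$. Now let $\kappa\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
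Consider the kernel
\[
H(x):=2e^{-|x|}-e^{-2|x|}=f(|x|)+2\cosh x-\cosh2x.
\]
It is positive, and it is positive definite because its Fourier transform is $4/(1+\xi^2)-4/(4+\xi^2)$. For $|y|\leq\ell$,
\[
V(y):=\int_{-\ell}^\ell H(x-y)\,dx=3-4e^{-\ell}\cosh y+e^{-2\ell}\cosh2y.
\]
For $Y\in[-\ell,\ell]$, the Cauchy--Schwarz inequality for $H$ gives
\[
(\E V(Y))^2\leq\E H(Y-Y')\int_{-\ell}^\ell V(y)\,dy,
\]
with equality when $Y$ is uniform. By Lemma~\ref{lem:three},
\[
\max_{\mathcal K_\ell}\frac{\big(3-2e^{-\ell}(\beta_1+\beta_{-1})+\frac12e^{-2\ell}(\beta_2+\beta_{-2})\big)^2}{I+2\beta_1\beta_{-1}-\beta_2\beta_{-2}}=6\ell-4(1-e^{-2\ell})+\tfrac12(1-e^{-4\ell}).
\]
By the Tarski--Seidenberg theorem, the left side is a semialgebraic function of $e^\ell$. Hence so is $\ell$, a contradiction.
\end{proof}

\section{Open problems and future directions}\label{sec:open}
The main remaining case of the Kelly--Sherman problem is spin $1/2$ on arbitrary graphs.

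\begin{question}
For the Ising distribution, is $\overline\Y_n(\rho)$ semialgebraic for all $n$?
\end{question}

Theorem~\ref{thm:ising} shows that the answer becomes negative once powers of a magnetization can be observed. Our method does not recover these powers from Ising boundary spins. The proof of Lemma~\ref{lem:force} compares three collinear values of $(x_i,x_j)$, and $\{-1,1\}^2$ contains no such triple.

For three-valued spins, our integrality test uses three vertices joined to a common path, which is not planar.

\begin{question}
Are polynomial inequalities on $\X_n(\rho)$ undecidable when $s=3$?
\end{question}

Our inequalities involve higher correlations, and they become tight only in degenerate limits. This leaves two natural variants.

\begin{question}
Does Theorem~\ref{thm:class} hold for the matrices of two-point functions alone? For the spin-$S$ Ising model with $S\geq1$, is it decidable whether a given rational vector belongs to $\overline\X_n(\rho)$?
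\end{question}

Finally, Theorem~\ref{thm:ising} uses two individual spins together with each magnetization. It would be interesting to know whether the truncated moment sequences of a single magnetization, and hence of the measures in the Griffiths--Simon class, already fail to form a semialgebraic set.

\end{document}
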